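\documentclass[a4paper,twoside,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Balancing the middle layer, gaps between primes, \\ and the cost of tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $B(n,t)$ be the least number of subsets of $\{1,\ldots,n\}$, with sizes between $t$ and $n-t$, such that every bisection of $\{1,\ldots,n\}$ splits one of them into two parts whose sizes differ by less than $t$. For large even $n$ we prove that $B(n,t)=\lceil n/(2t)\rceil$ for all but $n^{0.53}$ values of $t<n/2$. For every $t\geq n^{0.525}$ this formula is off by at most one, and an error of one does occur. For exact splitting, $t=1$, we show that $B(n,1)$ is at least the largest prime not exceeding $n/2$, but we do not determine its value.
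\end{abstract}

\section{Introduction}

\subsection{Balancing the middle layer}
Let $n$ be even and write $[n]=\{1,\ldots,n\}$. How many nonempty proper subsets of $[n]$ does one need so that every $X\subset[n]$ of size $n/2$ contains exactly half of one of them? Call this number $B(n)$. The $n/2$ pairs $\{1,2\},\ldots,\{1,n/2+1\}$ will do, because neither $X$ nor its complement can contain all of $1,\ldots,n/2+1$. Thus $B(n)\leq n/2$.

The problem goes back to Galvin, who took $n$ divisible by $4$ and allowed only sets of size $n/2$. We refer to such families as Galvin families. When $n/4$ is odd, Frankl and R\"odl \cite{FR} proved that a Galvin family has $\Omega(n)$ members, and Enomoto, Frankl, Ito and Nomura \cite{EFIN} obtained the sharp bound $n/2$. Heged\H{u}s \cite{Heg} brought in polynomials over $\mathbb{F}_p$ and proved the bound $n/4$ when $n/4$ is prime. The answer is not always $n/2$: Markert and West (see \cite{EFIN}) found smaller Galvin families for $n=8$ and $n=16$.

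Building on \cite{Heg}, Hrube\v{s}, Natarajan Ramamoorthy, Rao and Yehudayoff \cite{HRRY} proved that $B(n)=n/2$ when $n/2$ is prime. For general $n$ they showed that a Galvin family has at least $n/2-O(n^{0.53})$ members, while for sets of arbitrary sizes they obtained $B(n)\geq n/2-O(n^{0.98})$. We show that sets of arbitrary sizes cost nothing beyond the distance to a prime.

\begin{theorem}\label{thm:exact}
For all sufficiently large even $n$, the number $B(n)$ is at least the largest prime $p\leq n/2$. In particular,
\[
\frac n2-n^{0.525}\leq B(n)\leq \frac n2 .
\]
\end{theorem}

The displayed bound uses the theorem of Baker, Harman and Pintz \cite{BHP}: for all sufficiently large $x$ there is a prime in $[x-x^{0.525},x]$. Theorem~\ref{thm:exact} falls short of determining $B(n)$, and for Galvin families it adds nothing to \cite{HRRY}. The following question is left open.

\begin{question}
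Is $n/2-B(n)$ bounded?
\end{question}

We do obtain exact answers once approximate splitting is allowed.

\subsection{Balancing with a tolerance}
For $S,X\subset[n]$ put
\[
d_X(S)=\bigl|\,|S\cap X|-|S\setminus X|\,\bigr|=\bigl|\,2|S\cap X|-|S|\,\bigr| .
\]

\begin{definition}
Let $1\leq t<n/2$ be an integer. A family $\mathcal S$ of subsets of $[n]$ is $t$-balancing if $t\leq|S|\leq n-t$ for all $S\in\mathcal S$, and every $X\subset[n]$ of size $n/2$ satisfies $d_X(S)<t$ for some $S\in\mathcal S$. The least size of such a family is denoted by $B(n,t)$.
\end{definition}

The restriction on sizes only excludes sets that would do the job alone, and $B(n,1)=B(n)$. Families of this kind arise in lower bounds for multilinear arithmetic circuits \cite{Jan,RSY}. Alon, Kumar and Volk \cite{AKV} proved a lower bound of order $n/t$ in the range needed for that application, and the problem was studied further in \cite{HRRY}. As far as we know, for general $n$ and $t$ only the order of magnitude was known.

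Sliding a window around a circle gives the standard upper bound. It can be beaten, for arbitrarily large $n$.

\begin{proposition}\label{prop:upper}
We have $B(n,t)\leq\lceil n/(2t)\rceil$. If $t$ is odd and $n=6t+2$, then $B(n,t)\leq 3=\lceil n/(2t)\rceil-1$.
\end{proposition}

Our main result is a lower bound that holds for all tolerances at once.

\begin{theorem}\label{thm:main}
Let $n$ be even, and let $p$ be a prime with $(\frac12-10^{-6})n\leq p\leq n/2$. Then $B(n,t)\geq p/t$ for every $1\leq t<n/2$.
\end{theorem}

Theorem~\ref{thm:exact} is the case $t=1$. The general case gives the following.

\begin{corollary}\label{cor:main}
Let $n$ be even and sufficiently large.
\begin{enumerate}
\item For every $t$ we have $(n/2-n^{0.525})/t\leq B(n,t)\leq\lceil n/(2t)\rceil$. Hence $B(n,t)=(1+o(1))\,n/(2t)$ whenever $t=o(n)$.
\item If $t\geq n^{0.525}$, then $B(n,t)$ equals $\lceil n/(2t)\rceil$ or $\lceil n/(2t)\rceil-1$.
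\item $B(n,t)=\lceil n/(2t)\rceil$ for all but at most $n^{0.53}$ values of $t$.
\end{enumerate}
\end{corollary}

Indeed, let $p$ be the largest prime not exceeding $n/2$, so that $n/2-p\leq n^{0.525}$ by \cite{BHP}. The first two parts follow at once from Theorem~\ref{thm:main} and Proposition~\ref{prop:upper}. For the third, note that $\lceil p/t\rceil=\lceil n/(2t)\rceil$ unless $t$ divides an integer in $[p,n/2)$. There are at most $n^{0.525}$ such integers, and each has $n^{o(1)}$ divisors.

\begin{remark}
Both values in part (2) occur for arbitrarily large $n$. The larger one is attained when $n/2$ is prime, and the smaller one when $n=6t+2$ with $t$ odd.
\end{remark}

The algebraic input to Theorem~\ref{thm:main} is Heged\H{u}s's lemma on polynomials that vanish on a layer of the cube. The use of this lemma for balancing families, and the passage to a nearby prime by fixing a few points, come from \cite{Heg,AKV,HRRY}. The difficulty is that the fixed points may themselves balance a small member of the family, and then the lemma gives no information. The new ingredient is that they can always be chosen to balance no member at all, so that no set has to be discarded.

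\begin{theorem}\label{thm:small}
Let $n$ be even, and let $t\geq1$ and $0\leq r\leq10^{-6}n$ be integers. Let $\mathcal S$ be a family of subsets of $[n]$, each of size at least $t$, such that
\begin{equation}\label{eq:few}
t\,|\mathcal S|<\frac n2-r .
\end{equation}
Then there is $T\subset[n]$ with $|T|=r$ and $d_T(S)\geq t$ for all $S\in\mathcal S$.
\end{theorem}

We made no attempt to optimize the constant $10^{-6}$.

\section{Proofs}

\subsection{The proof of Theorem~\ref{thm:small}}
We begin with a selection lemma, proved by the usual deletion method.

\begin{lemma}\label{lem:select}
Let $A_1,\ldots,A_m$ be subsets of a finite set $\Omega$, where $m\leq|\Omega|$. Let $b_1,\ldots,b_m$ be positive integers with $|A_j|\leq10(b_j+1)$. Then there is $R\subset\Omega$ with $|R|\geq10^{-4}|\Omega|$ and $|R\cap A_j|\leq b_j$ for all $j$.
\end{lemma}

\begin{proof}
Form $R_0$ by including each point of $\Omega$ independently with probability $\rho=1/3600$. For $k\geq b_j+1$,
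\[
\Pr\bigl[\,|R_0\cap A_j|\geq k\,\bigr]\leq\binom{|A_j|}{k}\rho^k\leq\Bigl(\frac{e|A_j|\rho}{k}\Bigr)^k\leq(30\rho)^k .
\]
Since $b_j+1\geq2$, the excess $\xi_j=\max\{0,|R_0\cap A_j|-b_j\}$ satisfies
\[
\mathbb E\,\xi_j\leq\sum_{k\geq2}(30\rho)^k\leq1800\rho^2=\frac{\rho}{2} .
\]
For each $j$ mark $\xi_j$ points of $R_0\cap A_j$, and let $R$ consist of the unmarked points of $R_0$. Then $|R\cap A_j|\leq b_j$ for all $j$, and
\[
\mathbb E|R|\geq\rho|\Omega|-\frac{\rho m}{2}\geq\frac{|\Omega|}{7200} .
\]
Some outcome is therefore large enough.
\end{proof}

If $t=1$, we first remove from $\mathcal S$ all sets of odd size, since they satisfy $d_T(S)\geq1$ for every $T$. Call $S\in\mathcal S$ \emph{tight} if $|S|\leq\max\{t+1,5t/4\}$, and \emph{loose} otherwise. Let $\Omega$ be the set of points that lie in no tight set, and let $m$ be the number of loose sets.

For a loose set $S$ put $b(S)=\lfloor(|S|-t)/2\rfloor$. Then $b(S)\geq1$ because $|S|\geq t+2$. Moreover $|S|>5t/4$ gives
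\[
b(S)+1>\frac{|S|-t}{2}>\frac{|S|}{10} .
\]
Suppose that
\begin{equation}\label{eq:room}
|\Omega|\geq m\qquad\text{and}\qquad|\Omega|\geq10^4r .
\end{equation}
Apply Lemma~\ref{lem:select} to the sets $S\cap\Omega$, for $S$ loose, with the bounds $b(S)$. Let $T$ be any $r$-element subset of the resulting set $R$. A tight set $S$ is disjoint from $T$, so $d_T(S)=|S|\geq t$. A loose set $S$ satisfies $|S|-2|S\cap T|\geq|S|-2b(S)\geq t$. Thus the theorem holds under \eqref{eq:room}.

\medskip\noindent\textbf{The case $t\geq2$.} A tight set has at most $3t/2$ points. By \eqref{eq:few}, the tight sets cover fewer than $3n/4$ points, and $m<n/4$. Hence $|\Omega|>n/4$ and \eqref{eq:room} holds.

\medskip\noindent\textbf{The case $t=1$.} Now the tight sets are pairs. We regard them as the edges of a graph $G$ on $[n]$, whose set of isolated vertices is $\Omega$. If $G$ has $q$ edges, then \eqref{eq:few} gives $q+m\leq n/2-1$, and so
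\begin{equation}\label{eq:isolated}
|\Omega|\geq n-2q\geq2m+2 .
\end{equation}
If $|\Omega|\geq10^4r$, then \eqref{eq:room} holds and we are done. We may therefore assume that $|\Omega|<10^4r\leq n/100$. In this situation $G$ is close to a perfect matching, and we build $T$ out of its edges.

Let $c_2$ be the number of components of $G$ with two vertices, and $c_3$ the number with three or more. The graph has at least $n-q>n/2$ components. Counting components and vertices, we get
\[
|\Omega|+c_2+c_3>\frac n2,\qquad|\Omega|+2c_2+3c_3\leq n .
\]
Subtracting the second inequality from three times the first gives $c_2>n/2-2|\Omega|\geq0.48n$.

By \eqref{eq:isolated}, the loose sets of size at most $20$ cover at most $20m\leq10|\Omega|\leq n/10$ points. Let $\Omega'$ be the collection of two-vertex components that avoid all these points. Then $|\Omega'|\geq0.38n\geq m$.

For a loose set $S$ with $|S|>20$, let $A_S$ be the collection of members of $\Omega'$ that meet $S$, and put $b'(S)=\lfloor|S|/10\rfloor$. We have $b'(S)\geq1$ and $|A_S|\leq|S|\leq10(b'(S)+1)$. Lemma~\ref{lem:select}, applied on $\Omega'$, gives $R\subset\Omega'$ with $|R|\geq10^{-4}\cdot0.38n\geq r$ and $|R\cap A_S|\leq b'(S)$ for all such $S$.

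Let $T$ be the union of $\lfloor r/2\rfloor$ members of $R$, together with one point of $\Omega$ if $r$ is odd. Such a point exists by \eqref{eq:isolated}, and $|T|=r$. It remains to check that $T$ bisects no member $S$ of $\mathcal S$.
\begin{itemize}
\item If $S$ is tight, then $|S\cap T|\in\{0,2\}$, because $T$ is a union of components of $G$.
\item If $S$ is loose and $|S|\leq20$, then $|S|\geq4$ and $|S\cap T|\leq1<|S|/2$.
\item If $|S|>20$, then $|S\cap T|\leq2b'(S)+1\leq|S|/5+1<|S|/2$.
\end{itemize}
In each case $d_T(S)\geq1$. \qed

\subsection{The proof of Theorem~\ref{thm:main}}
We use the following form of Heged\H{u}s's lemma \cite{Heg}; see also \cite{AKV,HRRY}. Its short proof is well known, and we include it for completeness.

\begin{lemma}\label{lem:heg}
Let $p$ be a prime, and let $F\in\mathbb F_p[y_1,\ldots,y_{2p-1}]$ have degree less than $p$. If $F$ vanishes at every point of $\{0,1\}^{2p-1}$ with exactly $p$ ones, then $F(0)=0$.
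\end{lemma}

\begin{proof}
Write $|y|$ for the number of ones in $y$, and put
\[
H(y)=F(y)\bigl(1-(y_1+\cdots+y_{2p-1})^{p-1}\bigr).
\]
The second factor vanishes on the cube unless $|y|\in\{0,p\}$. So $H$ vanishes at every nonzero point of the cube, and $H(0)=F(0)$. Since $\deg H\leq2p-2$, each monomial of $H$ omits a variable. Therefore
\[
F(0)=\sum_{y\in\{0,1\}^{2p-1}}(-1)^{|y|}H(y)=0 .\qedhere
\]
\end{proof}

Suppose that $\mathcal S$ is $t$-balancing and $t|\mathcal S|<p$. For $|X|=n/2$ we have $d_X([n]\setminus S)=d_X(S)$. After replacing some sets by their complements, we may thus assume that
\[
t\leq|S|\leq n/2\qquad\text{for all }S\in\mathcal S .
\]
One such set cannot be $t$-balancing by itself, since any $X\supset S$ has $d_X(S)=|S|\geq t$. Hence $|\mathcal S|\geq2$ and $t<p/2$.

Put $r=n/2-p\leq10^{-6}n$. Theorem~\ref{thm:small} provides a set $T$ with $|T|=r$ and $d_T(S)\geq t$ for all $S\in\mathcal S$. Choose $U\subset[n]\setminus T$ with $|U|=2p-1$, which is possible because $n-r\geq2p$. For $S\in\mathcal S$ let
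\[
C_S=\bigl\{c\in\mathbb Z:\ \bigl|2c-|S|\bigr|<t\bigr\} .
\]
These are the integers in an open interval of length $t$, so $|C_S|\leq t$. Note that $d_X(S)<t$ if and only if $|S\cap X|\in C_S$. Define a polynomial over $\mathbb F_p$ in the variables $(y_i)_{i\in U}$ by
\begin{equation}\label{eq:poly}
F(y)=\prod_{S\in\mathcal S}\ \prod_{c\in C_S}\Bigl(|S\cap T|+\sum_{i\in S\cap U}y_i-c\Bigr).
\end{equation}
Its degree is at most $t|\mathcal S|<p$.

If $y\in\{0,1\}^U$ has exactly $p$ ones, then $X=T\cup\{i\in U:y_i=1\}$ has size $n/2$. As $\mathcal S$ is $t$-balancing, one of the factors in \eqref{eq:poly} is zero at $y$. Lemma~\ref{lem:heg} now gives $F(0)=0$.

On the other hand, the factors of $F(0)$ are the numbers $|S\cap T|-c$ with $c\in C_S$. Each is a nonzero integer, by the choice of $T$. Furthermore $0\leq|S\cap T|\leq r<p$, and since $n\leq3p$,
\[
0\leq\frac{|S|-t}{2}<c<\frac{|S|+t}{2}<\frac n4+\frac p4\leq p .
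\]
So every factor has absolute value less than $p$, and $F(0)\neq0$ in $\mathbb F_p$. This contradiction proves the theorem. \qed

\subsection{The proof of Proposition~\ref{prop:upper}: two constructions}
Given $X$ of size $n/2$, write $\sigma(S)=|S\cap X|-|S\setminus X|$. This function is additive on disjoint sets, $\sigma([n])=0$, and $\sigma(S)\equiv|S|\pmod2$.

The first construction is the sliding window argument of Galvin, which appears with a tolerance in \cite{ABCO,AKV}. Choose $L\in\{n/2-1,n/2\}$ with $L\equiv t-1\pmod2$. Since $t<n/2$, we have $L\geq t$. Let
\[
W_j=\{j+1,\ldots,j+L\}\quad(0\leq j<n/2),\qquad W_{n/2}=[n]\setminus W_0 .
\]
Consecutive sets in this sequence have a symmetric difference of size two. This includes the last step, for both values of $L$. Hence $|\sigma(W_{j+1})-\sigma(W_j)|\leq2$, and $\sigma(W_{n/2})=-\sigma(W_0)$.

Take the $\lceil n/(2t)\rceil$ sets $W_j$ with $j<n/2$ divisible by $t$. Suppose that all of them have $|\sigma(W_j)|\geq t$. By parity they have $|\sigma(W_j)|\geq t+1$, and the same holds for $W_{n/2}$. Along the sequence $W_0,W_t,W_{2t},\ldots,W_{n/2}$ the value of $\sigma$ changes by at most $2t$ at each step, so it never changes sign. This contradicts $\sigma(W_{n/2})=-\sigma(W_0)$, and the family is $t$-balancing.

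\medskip

For the second construction let $t$ be odd and $n=6t+2=4k$. Split $[n]$ into four parts $G_0,G_1,G_2,G_3$ of size $k$, and take the three sets
\[
S_a=G_0\cup G_a,\qquad a=1,2,3 .
\]
Put $\sigma_a=\sigma(S_a)$. From $\sigma(G_0)+\cdots+\sigma(G_3)=0$ we obtain
\begin{align*}
\sigma_1+\sigma_2+\sigma_3&=2\sigma(G_0), & \sigma_1-\sigma_2-\sigma_3&=2\sigma(G_1),\\
-\sigma_1+\sigma_2-\sigma_3&=2\sigma(G_2), & -\sigma_1-\sigma_2+\sigma_3&=2\sigma(G_3).
\end{align*}
Up to an overall sign, these are all the signed sums of $\sigma_1,\sigma_2,\sigma_3$. It follows that
\[
|\sigma_1|+|\sigma_2|+|\sigma_3|\leq2k=3t+1 .
\]
Each $\sigma_a$ is even and $t$ is odd, so if all $|\sigma_a|\geq t$, the left-hand side would be at least $3t+3$. Hence $d_X(S_a)<t$ for some $a$. For $t=1$ this recovers the bound of Markert and West at $n=8$. \qed

\begin{thebibliography}{99}

\bibitem{ABCO} N.~Alon, E.~E.~Bergmann, D.~Coppersmith and A.~M.~Odlyzko, \emph{Balancing sets of vectors}, IEEE Trans. Inform. Theory 34 (1988), 128--130.

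\bibitem{AKV} N.~Alon, M.~Kumar and B.~L.~Volk, \emph{Unbalancing sets and an almost quadratic lower bound for syntactically multilinear arithmetic circuits}, Combinatorica 40 (2020), 149--178.

\bibitem{BHP} R.~C.~Baker, G.~Harman and J.~Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. 83 (2001), 532--562.

\bibitem{EFIN} H.~Enomoto, P.~Frankl, N.~Ito and K.~Nomura, \emph{Codes with given distances}, Graphs Combin. 3 (1987), 25--38.

\bibitem{FR} P.~Frankl and V.~R\"odl, \emph{Forbidden intersections}, Trans. Amer. Math. Soc. 300 (1987), 259--286.

\bibitem{Heg} G.~Heged\H{u}s, \emph{Balancing sets of vectors}, Studia Sci. Math. Hungar. 47 (2010), 333--349.

\bibitem{HRRY} P.~Hrube\v{s}, S.~Natarajan Ramamoorthy, A.~Rao and A.~Yehudayoff, \emph{Lower bounds on balancing sets and depth-2 threshold circuits}, Proc. 46th International Colloquium on Automata, Languages, and Programming (ICALP), 2019.

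\bibitem{Jan} M.~J.~Jansen, \emph{Lower bounds for syntactically multilinear algebraic branching programs}, Proc. 33rd International Symposium on Mathematical Foundations of Computer Science (MFCS), 2008.

\bibitem{RSY} R.~Raz, A.~Shpilka and A.~Yehudayoff, \emph{A lower bound for the size of syntactically multilinear arithmetic circuits}, SIAM J. Comput. 38 (2008), 1624--1647.

\end{thebibliography}

\end{document}
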